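\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\code[1]{\ulcorner #1\urcorner}
\newcommand\dn{_{\downarrow}}
\newcommand\up{_{\uparrow}}
\newcommand\lo{\mathsf{lo}}
\newcommand\hi{\mathsf{hi}}
\newcommand\seq[1]{\underset{#1}\longrightarrow}
\newcommand\sd{\mathbin{\triangle}}
\newcommand\yes{\mathsf{yes}}
\newcommand\no{\mathsf{no}}

\begin{document}

\title{Subtype entailment and towers of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entailment of subtyping constraints is the problem behind the simplification of inferred types. In the presence of a least and a greatest type, Henglein and Rehof proved it PSPACE-hard and conjectured that it is PSPACE-complete. We start by reading types along words, so that a counterexample to an entailment can be assembled from pushforwards, in the terminology of Melli\`es and Zeilberger, along the prefixes of one word. We show that this word can be made to consult tables indexed by its own factors, and out of such tables we build a memory that checks itself. Our main result is that entailment over $\bot,\top,\times,\to$ is TOWER-hard, for finite and for recursive types. It therefore has no algorithm running in elementary time or space, and the conjecture is false for this signature.
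\end{abstract}

\tableofcontents

\section{Introduction}

Type inference with subtyping usually returns a type together with a set $C$ of inequalities. There are two quite different questions to ask about such a set:
\begin{enumerate}
\item whether $C$ has a solution, which tells us that the program is well typed;
\item whether every solution of $C$ satisfies some further inequality, which tells us that this inequality need not be shown to the programmer.
\end{enumerate}
These are {\em satisfiability} and {\em entailment}. The order is called {\em non-structural} when it has a least and a greatest type, comparable with types of every shape. In that setting the first question can be answered in polynomial time \cite{po95}. The second was raised by Pottier \cite{pottier96} and by Trifonov and Smith \cite{ts96}, and has proved much more stubborn. Henglein and Rehof \cite{hr98} showed that it is PSPACE-hard and conjectured PSPACE-completeness (see the account in \cite{np99}). Niehren and Priesnitz established the conjecture for a fragment \cite{np99}, while Su et al.\ showed that the full first-order theory is undecidable \cite{su02}.

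Much of the later work concerns types with a {\em single} constructor besides $\bot$ and $\top$, which is also how the problem appears in the TLCA list \cite{tlca}. Niehren and Priesnitz translated that case into the universality of restricted {\em cap automata} \cite{np03}. Sato has recently given a universality test for the restricted class, which Kazana has extended to unrestricted cap expressions (we rely on Kazana's account \cite{kazana26} of both results). To our knowledge, PSPACE-hardness has remained the best published lower bound for any signature.

We will show that once there are both products and functions, no tower of exponentials of fixed height bounds the cost of deciding entailment. This is a lower bound only. We prove no upper bound, and the argument says nothing about the case of a single constructor.

Our encoding can be described in the language of Melli\`es and Zeilberger \cite{mz13}, who regard any functor as a {\em type refinement system}, and compute with its pushforwards and pullbacks. The correspondence runs in a slightly unusual direction:
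\begin{center}
expression $\sim$ path in a type \qquad\qquad refinement $\sim$ type
\end{center}
A path to a failure of subtyping is then a word, and each prefix of the word has a pushforward. Constraints can ask that the pushforwards along two different prefixes be comparable. Niehren and Priesnitz identified such comparisons, between two places on one path, as the source of the difficulty of the problem. With one constructor, a comparison can fail only by reaching the end of the path. With two it can fail at places of our choosing, and this lets us require that equal factors of the word be followed by equal letters. The word then behaves as though it were consulting a table. Since the table is chosen by whoever is looking for a counterexample, most of our work goes into forcing it to be correct.

\section{Types as refinements of words}

The purpose of this section is to pass from entailment to a problem about words, after which types will not be needed again.

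\subsection{Non-structural subtyping}

A {\bf type} is a finite or infinite tree built from the constants $\bot,\top$ and the binary constructors $\times,\to$. {\bf Subtyping} \cite{ac93} is the largest relation $\le$ such that $S\le T$ implies one of the following:
\begin{itemize}
\item $S=\bot$ or $T=\top$;
\item $S=S_1\times S_2$ and $T=T_1\times T_2$, with $S_1\le T_1$ and $S_2\le T_2$;
\item $S=S_1\to S_2$ and $T=T_1\to T_2$, with $T_1\le S_1$ and $S_2\le T_2$.
\end{itemize}
This is a partial order, under which the finite types form a lattice. A failure $S\not\le T$ can be traced along a finite path to a pair of incompatible head symbols. Its {\bf depth} is the length of a shortest such path.

A {\bf constraint} is an inequality between finite terms with variables. A finite set $C$ of constraints {\bf entails} $x\le y$, written $C\models x\le y$, if every assignment of types to variables that satisfies $C$ also satisfies $x\le y$. One may let the variables range over finite types, over regular (``recursive'') types, or over all types. Our proofs cover the three readings at once.

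\subsection{Reading a type along a word}

Take as alphabet $\Delta=\{1,2\}^\ell$, so that a letter is a path through $\ell$ products. We write $\langle S_a\rangle_a$ for the complete tree of products of depth $\ell$ with $S_a$ at the end of each path $a$. We write $a^\bot[S]$ for the type in which the path $a$ leads through products to $S$ and every side branch is $\bot$, and similarly $a^\top[S]$. Put
$$
\lo_0S=\bot\times S\qquad \lo_1S=\top\to S\qquad\qquad
\hi_0S=\top\times S\qquad \hi_1S=\bot\to S
$$
A {\bf coloured letter} is a pair $c=(a,\kappa)\in\Delta\times\{0,1\}$. It acts on types in two monotone ways,
$$
c\dn S=a^\bot[\lo_\kappa S]\qquad\qquad c\up S=a^\top[\hi_\kappa S]
$$
and we extend these to coloured words by $(uc)\dn S=c\dn(u\dn S)$ and $(uc)\up S=c\up(u\up S)$. Note that the {\em last} letter of a word lies at the root of the type.

Let $\mathbf I$ be the one-object category of coloured words. Let $\mathbf E$ have types as objects, and one morphism
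$$S\seq{u}T$$
over $u$ whenever $u\dn S\le T$. The projection $\mathbf E\to\mathbf I$ is a type refinement system in the sense of \cite{mz13}. Its judgments over the empty word are ordinary subtyping, and $u\dn S$ is the pushforward of $S$ along $u$. Reversing the order gives a second system, whose pushforwards are the $u\up S$. What matters to us is how the two interact.

\begin{definition}
Two coloured words {\bf clash} if they can be written $u'(a,0)s$ and $v'(a,1)s$, in either order.
\end{definition}

\begin{proposition}\label{compare}
Let $u,v$ be coloured words, neither of which is a suffix of the other when colours are erased. For any types $S,T$, we have $u\dn S\le v\up T$ if and only if $u$ and $v$ do not clash.
\end{proposition}
\begin{proof}
Let $c=(a,\kappa)$ and $c'=(a',\kappa')$. If $a\ne a'$ then $c\dn S\le c'\up T$, because at the node where the paths part, one component has $\bot$ on the left and the other has $\top$ on the right. If $a=a'$, the inequality reduces to $\lo_\kappa S\le\hi_{\kappa'}T$. This fails when $\kappa\ne\kappa'$, and is otherwise equivalent to $S\le T$. Now remove the longest common suffix of $u$ and $v$. Both remainders are nonempty, and their last letters differ only in colour exactly when $u$ and $v$ clash.
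\end{proof}

\subsection{Readers and their constraints}

Writing automata as constraints goes back to Henglein and Rehof \cite{hr98}. Ours start from the root of a type, and so read from right to left. Fix a letter $\$\in\Delta$.

\begin{definition}
A {\bf reader} consists of a finite set $Q$ with two distinct states $q_R,q_L$, an irreflexive {\bf conflict} relation on $Q\setminus\{q_L\}$, and a partial function sending a letter $a$ and a state $q\ne q_L$ to a colour $\kappa(a,q)$ and a state $a\cdot q$. When $a\cdot q$ is defined, it must equal $q_L$ exactly when $a=\$$.

The reader {\bf accepts} $a_1\dots a_m$ if there are states with $q_m=q_R$, $q_{i-1}=a_i\cdot q_i$ and $q_0=q_L$. We then give $a_i$ the colour $\kappa(a_i,q_i)$, and write $u_i$ for the coloured prefix of length $i$. The word is {\bf safe} if $u_i$ and $u_j$ do not clash whenever $q_i$ is in conflict with $q_j$.
\end{definition}

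To a reader we associate variables $x_q,y_q$ and the set $C$ of constraints
$$
x_q\le\langle\lo_{\kappa(a,q)}\,x_{a\cdot q}\rangle_a\qquad\qquad
\langle\hi_{\kappa(a,q)}\,y_{a\cdot q}\rangle_a\le y_q\qquad\qquad
x_q\le y_{q'}
$$
The first two are imposed for all $q\ne q_L$, with leaf $\bot$ in the first and $\top$ in the second wherever $a\cdot q$ is undefined. The third is imposed whenever $q$ is in conflict with $q'$.

\begin{proposition}\label{reader}
$C\not\models x_{q_R}\le y_{q_R}$ if and only if the reader accepts a safe word.
\end{proposition}
\begin{proof}
Given a safe word, take the following joins and meets of pushforwards, in the manner of the weighted unions of \cite{mz13}:
$$
\rho x_q=\bigvee_{q_i=q}(u_i)\dn\top\qquad\qquad \rho y_q=\bigwedge_{q_j=q}(u_j)\up\bot
$$
These are finite types. If $q_i=q\ne q_L$ and $c$ is the last letter of $u_i$, then $(u_i)\dn\top\le c\dn(\rho x_{q_{i-1}})$, which lies below the upper bound imposed on $x_q$. So the first constraint holds, and the second holds dually. If $q_i$ is in conflict with $q_j$, then $i,j$ are distinct and positive. Since $\$$ occurs only as the first letter, Proposition~\ref{compare} applies and gives $(u_i)\dn\top\le(u_j)\up\bot$. So the third constraint holds. Finally $(u_m)\dn\top\not\le(u_m)\up\bot$, whence $\rho x_{q_R}\not\le\rho y_{q_R}$.

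Conversely, let $\rho$ be a solution, by arbitrary types, with $\rho x_{q_R}\not\le\rho y_{q_R}$. Suppose that $q\ne q_L$, $S\le\rho x_q$, $\rho y_q\le T$ and $S\not\le T$. The left side of a failure is never $\bot$ and the right side is never $\top$. Thus along a shortest path to the failure, the bounds force both sides to be products for $\ell$ steps. These steps spell a letter $a$ and lead to subtrees $S_a\not\le T_a$. As $S_a\ne\bot$, the state $q'=a\cdot q$ is defined. With $\kappa=\kappa(a,q)$ and $c=(a,\kappa)$, the bounds now force $S_a=\lo_\kappa S'$ and $T_a=\hi_\kappa T'$, where
$$
S'\le\rho x_{q'}\qquad \rho y_{q'}\le T'\qquad c\dn S'\le S\qquad T\le c\up T'
$$
and $S'\not\le T'$ with smaller depth. Starting from $q_R$ and repeating this step, we must reach $q_L$. We obtain an accepted word and types $S_0,T_0$ with $(u_i)\dn S_0\le\rho x_{q_i}$ and $\rho y_{q_j}\le(u_j)\up T_0$ for all $i,j$. A conflict between $q_i$ and $q_j$ gives $(u_i)\dn S_0\le(u_j)\up T_0$, so the word is safe by Proposition~\ref{compare}.
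\end{proof}

The proof is unaffected by adding further, pairwise incomparable constructors. It also works with $\to$ replaced by any constructor other than $\times$ that has a covariant argument, such as a constructor of lists.

\subsection{Words that consult tables}

Let $\Gamma$ be an alphabet with a subset $M$ of {\bf markers}.

\begin{definition}
A {\bf tag} is a pair $(\sigma,N)$ with $\sigma\in N\subseteq M$. We abbreviate $(\sigma,\{\sigma\})$ to $\sigma$. A {\bf tagged word} is a word over $\Gamma$ with a set of tags at each position. The {\bf key} of a tag $(\sigma,N)$ at a position is the factor, with tags erased, that starts at the last $\sigma$ before the position and stops just short of the position. We require that the key exist, and that its first letter be its only letter in $N$.

A set of tagged words is {\bf legible} if it is regular, and a deterministic finite transducer reading the untagged word from right to left can output the tags of each position on reading its letter.
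\end{definition}

\begin{definition}
A family $(w_X)_{X\subseteq M}$ of tagged words is {\bf consistent} if the following holds whenever $\sigma\in X\sd Y\subseteq N$, where $\sd$ is symmetric difference: a position of $w_X$ and a position of $w_Y$ that have the tag $(\sigma,N)$ with the same key carry the same letter.

A single tagged word is {\bf honest} if any two of its positions that have the same tag with the same key carry the same letter. The constant family on an honest word is consistent.
\end{definition}

\begin{example}
Suppose that $w_X$ has a factor $\sigma\,0110\,\underline{0110}$ whose underlined letters are tagged $\sigma$. If $w_{X\sd\{\sigma\}}$ contains $\sigma\,0110$ followed by four letters tagged $\sigma$, then these must be $0110$. We may think of them as the answer of a table to the question $0110$. Nothing so far obliges the table to return a {\em copy} of the question. Indeed, if no other word asks the same question, there is no constraint at all.
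\end{example}

\begin{proposition}\label{tables}
From an automaton and a transducer for a legible set $L$, one can compute in elementary time $C,x,y$ such that $C\not\models x\le y$ if and only if there is a consistent family of words of $L$.
\end{proposition}
\begin{proof}
List the subsets of $M$ as $X_1,\dots,X_n$, and embed $\Gamma\cup\{\$,\#\}$ in some $\Delta$. Using the transducer and the subset construction, build a reader that accepts the untagged words
$$\$\,w_{X_1}\,\#\,w_{X_2}\,\#\cdots w_{X_n}\,\#\qquad(w_{X_i}\in L)$$
Its state records the current $X$, the letter just read, and the tags of that letter. A letter of $w_X$ has colour $1$ if it belongs to $X$, and all other letters have colour $0$. Two states recording $X$ and $Y$ are in conflict if they record different letters and a common tag $(\sigma,N)$ with $\sigma\in X\sd Y\subseteq N$.

Consider two such positions, and the coloured prefixes $u,v$ that precede them. If the two keys are equal, then their colours differ at the initial $\sigma$ and nowhere else, so $u$ and $v$ clash. Conversely, suppose that $u$ and $v$ clash at a letter $a$, followed by the common suffix $s$. If $as$ contained no $\sigma$, then $a$ would lie strictly inside both keys and belong to $X\sd Y\subseteq N$, which is excluded. So $as$ contains $\sigma$, and the keys are equal. Safety is therefore the same as consistency, and Proposition~\ref{reader} applies.
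\end{proof}

\section{Numbers and their tables}

Fix a height $h\ge1$, and put $m_0=1$ and $m_{t+1}=2^{m_t}$. We write large numbers in the way introduced by Stockmeyer \cite{stockmeyer74}, with each digit accompanied by its address, itself written in the same way. We also need strings of less than full length, since the tables will be built one digit at a time.

\subsection{Codes and displays}

For $1\le t\le h$, a {\bf string of stage $t$} is a sequence of bits $x=x_0\dots x_{k-1}$ with $1\le k\le m_{t-1}$. It denotes $\sum_i x_i2^i$, and $x^+$ is the string of the same length denoting its successor modulo $2^k$. The string is {\bf full} if $k=m_{t-1}$. Full strings are identified with the numbers below $m_t$, which we call the {\bf numbers of stage $t$}. At stage $0$ there is only the number $0$.

For each $t\ge1$ we take markers $\tau_t,\eta_t,\alpha_t^0,\alpha_t^1$, and {\bf digit letters} of stage $t$. A digit letter records a bit, a parity, and whether it is {\em last}. The {\bf code} of the number of stage $0$ is a letter $o$. The code of a string of stage $t$ is
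$$
\code x=\tau_t\,\alpha_t^1\,c_0\cdots c_{k-1}\qquad\text{where}\qquad
c_i=\eta_t\,\alpha_t^{i\bmod2}\,\code i\,\delta_i
$$
In the {\bf cell} $c_i$, the {\bf address} $\code i$ is the code of a number of stage $t-1$. The digit letter $\delta_i$ records $x_i$, the parity of $i$, and whether $i=k-1$.

A finite automaton of reasonable size cannot recognize codes, so we approximate them. The only {\bf shape} of stage $0$ is $o$. A shape of stage $t$ is $\tau_t\alpha_t^1$ followed by one or more cells $\eta_t\alpha_t^pA\delta$, subject to three conditions:
\begin{itemize}
\item $p$ alternates starting from $0$, $A$ is a shape of stage $t-1$, and $\delta$ is a digit letter of stage $t$ and parity $p$;
\item the final cell, and no other, has its digit letter marked last;
\item a cell is final if its address is $o$, or if all the digit letters of stage $t-1$ in its address have bit $1$.
\end{itemize}
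Shapes of stage $t$ form a prefix-free regular set, with an automaton of size $2^{O(t)}$, and every code is a shape. A {\bf display} of stage $t$ is a shape in which, in every cell $\eta_t\alpha_t^pA\delta$, the letters of $A$ are tagged $\alpha_t^{1-p}$. The key of an address thus begins in the preceding cell, or just before the first cell.

\subsection{Entries}

We take {\bf answer letters} $\yes$, $\no$ and the four pairs of bits, together with an exit letter $!$. Let $W$ be the set of words of length at most two over these seven letters.

We now list three sets of tagged words, called {\bf entries}. In each entry, the underlined letters are tagged with the marker that begins the entry, and the codes shown carry their tags as displays. Throughout, $i$ and $j$ are numbers of stage $t-1$, $p=i\bmod2$, $\delta$ is a digit letter of stage $t$ and parity $p$, and $w\in W$.
\begin{description}
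\item[$S_t$ (successor)] consists of $\alpha_t^1\,\eta_t\,\alpha_t^0\,\underline{\code0}$, and of the words
$\alpha_t^p\,\code i\,\delta\,\eta_t\,\alpha_t^{1-p}\,\underline{\code{i+1}}$
with $i+1<m_{t-1}$ and $\delta$ not last.
\item[$E_t$ (equality)] consists of the words
$\eta_t\,\alpha_t^p\,\code i\,\delta\,w\,\code j\,\underline{e}$,
where $e=\yes$ if $i=j$ and $e=\no$ otherwise.
\item[$T_{t,k}$ (test)] consists of the words
$\code x\,w\,\code j\,e\,\underline{r}$,
where $x$ is a string of stage $t$ and length $k$, $e\in\{\yes,\no\}$, and $r=(x_j,x^+_j)$. For $j\ge k$ we put $r=(0,0)$.
\end{description}
A tagged word {\bf contains} another if it has it as a factor, possibly with additional tags. A family {\bf has} a set of entries if every $w_X$ contains every entry in the set.

\begin{lemma}\label{entries}
Consider a consistent family.
\begin{enumerate}
\item If it has $S_t$, then every display of stage $t$ contained in one of its words is a code.
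\item If it has $E_t$, then any position tagged $\eta_t$ whose key is that of the last letter of an entry of $E_t$ carries that letter. The same holds for $T_{t,k}$ and the tag $\tau_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (2), compare the position in $w_X$ with the entry in $w_{X\sd\{\sigma\}}$, where $\sigma$ is the tag. For (1), we show by induction that cell number $i$ has address $\code i$. If $i>0$ then the preceding cell is not final, so its address is not the largest one and $i<m_{t-1}$. There is therefore an entry of $S_t$ whose underlined part $\code i$ begins with the same tag and key as the address of cell $i$. The two agree letter by letter, by the same comparison, and they are equal because shapes are prefix-free.
\end{proof}

It remains to force the entries to be present. They will be written out by programs, according to patterns of the following kind.

\begin{definition}
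A {\bf form} is a legible set of tagged words, all of which begin
$$v_0\,D_1\,v_1\cdots v_{n-1}\,D_n$$
where the $D_i$ are displays, called the {\bf slots}. The number $n$, the stages of the slots and the lengths of the $v_i$ depend only on the form.
\end{definition}

Each of $S_t$, $E_t$ and $T_{t,k}$ is obtained from a bounded number of forms, independent of $k$, by putting suitable codes in the slots and fixing all the other letters.

\section{A memory that checks itself}

In this section we explain how a consistent family can be made to run a program with very large counters. The idea is to display each counter again and again, tagging each display so that it depends only on the text since the previous one. If many transcripts of the same run share that text, they share the new display. Each of them can then check a different digit of it.

The difficulty is that a transcript must remember {\em which} digit it checks, and the position of a digit is itself a large number. It is remembered in the same way, but displayed less often, so that it stays out of the text that has to be shared. Its own digits are checked by smaller numbers that are displayed less often still, and so on down to stage $0$.

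\subsection{Programs and transcripts}

A {\bf program} is a finite deterministic flow chart over finitely many {\bf counters}. Each counter has a stage at most $h$, and holds a string of that stage whose length never changes. (A counter of stage $0$ always holds $0$.) The instructions are
$$
z:=z^+\qquad \mathsf{if}\ z=0\qquad \mathsf{accept}\qquad \mathsf{emit}\ \pi\qquad \mathsf{probe}\ \pi,i,\delta
$$
The last two have no effect on the counters. The label $\pi$ names a form $F_\pi$ and a list $Z_\pi$ of counters, its {\bf arguments}. In a probe, $i$ is a slot of $F_\pi$ of some stage $t\ge1$, and $\delta$ is a digit letter of stage $t$. The program must then have two full counters $j_{t-1},j'_{t-1}$ of stage $t-1$, which are never arguments.

Put $P=(h+2)!$. Each program has private letters, none of which occurs in its forms: a set $R=\{\mu_0,\dots,\mu_{P-1}\}$ of markers, a marker $\varepsilon$, brackets $\lhd$ and $\rhd$, its labels, and letters $\iota_{I,n}$ naming an instruction $I$ of the flow chart and a residue $n$. The index $n$ of $\mu_n$ and $\iota_{I,n}$ is always read modulo $P$.

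A {\bf chain} for a counter of stage $t$ is a sequence of {\bf units} $U_0\cdots U_t$, where
$$
U_0=D_0\qquad\qquad U_d=D_d\,e_d\,r_d\quad(1\le d\le t)
$$
Here $D_d$ is a display of stage $t-d$, the letter $e_d\in\{\yes,\no\}$ is tagged $\eta_{t-d+1}$, and the pair of bits $r_d$ is tagged $\tau_{t-d+1}$. Thus $e_d$ asks whether $D_d$ is the last address in $D_{d-1}$, and $r_d$ asks for the digit of $D_{d-1}$ at the position $D_d$.

\begin{definition}
A {\bf transcript} is a sequence of {\bf rounds} $0,1,2,\dots$, grouped into {\bf phases} of $P$ rounds. Each phase belongs to an instruction $I$, the first phase to a dummy instruction $\mathsf{start}$. Round $n$ is
$$\mu_n\ \iota_{I,n}\ (\text{body})\ \iota_{I,n}$$
and has one chain for each counter. Normally the body lists these chains in a fixed order. The exception is the first round of a phase for an emit or a probe, where the body is respectively
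\begin{align*}
&(\text{other chains})\ \varepsilon\,\pi\ (\text{chains of }Z_\pi)\ \lhd\,B\,\rhd\\
&(\text{other chains})\ \varepsilon\,\pi\ (\text{chains of }Z_\pi)\ \lhd\,B\ !\ (\text{chain of }j'_{t-1})
\end{align*}
We call $\lhd B\rhd$ or $\lhd B\,!$ a {\bf block}. In an emit, $B$ is a word of $F_\pi$, with its tags. In a probe, $B$ is a prefix of a word of $F_\pi$, with its tags erased, that ends with an occurrence of $\delta$ in slot $i$. In a probe, moreover, the unit $U_0$ of the chain of $j'_{t-1}$ is extended by one letter $\yes$, tagged $\eta_t$.

The following tags are added.
\begin{enumerate}
\item[(a)] In round $n\ge P$, every letter of a unit $U_d$ has the tag $(\mu_{n-d-1},R_{n,d})$, where $R_{n,d}=R\setminus\{\mu_{n-d},\dots,\mu_n\}$.
\item[(b)] Every letter of a block in round $n$ has the tag $(\mu_n,R)$, and every letter of $B$ has the tag $\varepsilon$.
\end{enumerate}
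Finally, two conditions must hold.
\begin{enumerate}
\item[(c)] The instructions follow the flow chart and end with $\mathsf{accept}$. A test $z=0$ is decided by the bits of $D_0$ in the chain of $z$, in the last round of its phase.
\item[(d)] In round $n\ge P$, each $e_d$ equals the corresponding answer in round $n-P$, and the first bit of each $r_d$ equals the first bit of the corresponding answer in round $n-P$. The exception is $r_1$ in the chain of a counter that the current phase increments: its first bit equals the {\em second} bit of the earlier answer.
\end{enumerate}
\end{definition}

All these tags meet the requirement on keys, because $d+1<P$ and no marker of $R$ occurs inside a block. The blocks for a given instruction form a prefix-free set, because $\rhd$ does not occur in $B$ and $!$ does not occur in a display.

\begin{proposition}\label{isform}
The transcripts of a program constitute a form, whose slots are the displays of the first phase.
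\end{proposition}
\begin{proof}
An automaton for them remembers the instruction, the place in the phase, and the answers of the last $P$ rounds. It runs the automata for shapes and for the forms $F_\pi$ as needed. Reading from the right, the letter $\iota_{I,n}$ gives the layout of the round and the tags in (a) and (b). A display of stage $t$ extends leftwards to the first $\tau_t$ (at stage $0$ it is one letter), and a block extends to the first $\lhd$. Each digit letter gives the parity needed to tag the address on its left. Inside an emit we run the transducer of $F_\pi$. Lastly, the first phase has no blocks, and its displays are separated by words of fixed lengths.
\end{proof}

\subsection{Checking}

A {\bf checker} is a triple $(z,d,c)$, where $z$ is a counter of stage $t$, $1\le d\le t$, and $c$ is a residue modulo $d+1$. An {\bf assignment} $y$ gives each such checker a number of stage $t-d$.

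Fix initial contents for the counters, and hence a run of the program, and fix an assignment $y$. The {\bf intended} displays in the chain of $z$ in round $n$ are as follows. The display $D_0$ is the code of the content of $z$ after the instruction of the current phase. For $d\ge1$,
$$D_d=\code{y(z,d,n\bmod(d+1))}$$
The intended answers are those given by the entries. A transcript {\bf starts from} the given contents and $y$ if its slots are the intended displays. Since $d+1$ divides $P$, rounds $n$ and $n-P$ use the same checkers.

\begin{lemma}\label{check}
Fix a program and initial contents. Suppose that a consistent family
\begin{itemize}
\item has $S_t$ and $E_t$ for all $t\ge 1$ up to the largest stage of a counter;
\item has $T_{t,k}$ whenever some counter or checker holds a string of stage $t\ge1$ and length $k$;
\item contains in $w_X$, for every $X$ and every assignment $y$, a transcript $J(X,y)$ that starts from these contents and $y$.
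\end{itemize}
Then the run accepts, and every $J(X,y)$ follows it, with the intended displays and answers.
\end{lemma}
\begin{proof}
By Lemma~\ref{entries}, a chain with the intended displays has the intended answers. By (c), a transcript follows the run as long as its displays are the intended ones. So it suffices to exclude a wrong display.

Suppose that there is one. Take the earliest chain that has a wrong display in some $J(X,y)$, say the chain of $z$ in round $n$. This makes sense because all the transcripts have the same layout up to that point, and we have $n\ge P$. Let $d$ be the {\em largest} index such that $D_d$ in this chain is wrong in some transcript, and let $J(X_0,y_0)$ be such a transcript. There is only one display of stage $0$, so the chain has a further display $D_{d+1}$. It is right in every transcript, and shows the value of the checker
$$c=(z,\,d+1,\,n\bmod(d+2))$$
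Let $\mathcal Y$ be the set of assignments that agree with $y_0$ except at $c$. The {\em window} of a transcript is its untagged text from the beginning of round $n-d-1$ onwards. The checker $c$ is displayed only once every $d+2$ rounds, so it does not appear in the window before $D_{d+1}$.

For $N\subseteq R$, let $\mathcal J(N)$ be the set of transcripts $J(X,y)$ with $X\sd X_0\subseteq N$ and $y\in\mathcal Y$. We use the following observation.
\begin{quote}
$(*)$ Suppose that the windows of all members of $\mathcal J(N)$ agree up to the beginning of a unit or block, all of whose letters have a tag $(\sigma,N)$ with key inside the window. Then they agree up to its end.
\end{quote}
Indeed, for two members whose sets $X$ differ at $\sigma$, consistency gives agreement letter by letter, and the possible units or blocks at that place form a prefix-free set. Two members whose sets agree at $\sigma$ both agree with a third, obtained by changing one of the sets at $\sigma$.

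We first show that the windows of all members of $\mathcal J(R)$ agree up to the beginning of our chain. Proceed from left to right. Outside the blocks, the text consists of letters fixed by the run, and of intended chains that do not involve $c$. For each block, apply $(*)$ to its tag in (b).

Next, since $R\supseteq R_{n,0}\supseteq\dots\supseteq R_{n,d}$, we can apply $(*)$ successively to the units $U_0,\dots,U_d$ of our chain, with their tags in (a). All their keys lie inside the window. We conclude that the members of $\mathcal J(R_{n,d})$ agree up to the end of $U_d$. In particular, the transcripts $J(X_0,y)$ with $y\in\mathcal Y$ all contain the {\em same} wrong display $D_d$.

By Lemma~\ref{entries}, this display is the code of a string $x'$. Let $x$ be the intended string and $k$ its length. As $y$ ranges over $\mathcal Y$, the value $y(c)$ takes every position of a string of this stage. Choose $y(c)=k-1$. The answer $e_{d+1}$ in round $n-P$ was the intended one, namely $\yes$, so by (d) it is $\yes$ in round $n$ too. The equality entries show that the last address of $x'$ is $k-1$. Thus $x'$ has length $k$, and the test entries apply to it. Now choose $y(c)=j$ for any $j<k$. The first bit of $r_{d+1}$ is $x'_j$ by those entries, and is $x_j$ by (d). Hence $x'=x$, a contradiction.
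\end{proof}

\subsection{Printing}

Lemma~\ref{check} says nothing about the slots of an emitted word. Test entries may not be available for those slots, since producing such entries is one reason for emitting them. Instead we read the slots directly, one digit at a time.

A {\bf print statement} has its own label $\pi$, and specifies strings $x^1,\dots,x^n$ for the slots of $F_\pi$ as functions of the contents of $Z_\pi$. It abbreviates a piece of program that first executes $\mathsf{emit}\ \pi$. Then, for each slot $i$ of stage $t\ge1$ and each $j<|x^i|$, it sets both $j_{t-1}$ and $j'_{t-1}$ to $j$ and executes $\mathsf{probe}\ \pi,i,\delta$. Here $\delta$ is the digit letter of cell $j$ of $\code{x^i}$. The arguments have the same contents at all these instructions.

\begin{lemma}\label{print}
Under the hypotheses of Lemma~\ref{check}, suppose that the run executes a print statement, and that the family has $S_t$ and $E_t$ for the positive stages of its slots. Then every $w_X$ contains a word of $F_\pi$ whose slots are $\code{x^1},\dots,\code{x^n}$.
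\end{lemma}
\begin{proof}
Fix any assignment $y$, and let $B$ be the word emitted in $J(X,y)$. Its slots are codes by Lemma~\ref{entries}. Let $B'$ be the text of the probe for slot $i$ and position $j$ in $J(X\sd\{\varepsilon\},y)$.

Both blocks occur in the first round of a phase, and the arguments have the same contents. By Lemma~\ref{check}, the text from $\varepsilon$ to $\lhd$ is therefore the same in both. All letters of $B$ and $B'$ are tagged $\varepsilon$, so by consistency one is a prefix of the other. Since $B'$ ends within slot $i$, it is a prefix of $B$, and it ends with a cell of that slot.

In the probe, this cell is followed by $!\,\code j\,\yes$, with the last letter tagged $\eta_t$. The entries of $E_t$ show that it is cell number $j$. Hence slot $i$ of $B$ has a cell number $j$, with the same digit letter as in $\code{x^i}$. This holds for all $j<|x^i|$, and the final one of these letters is marked last. So the slot is $\code{x^i}$.
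\end{proof}

\section{Climbing the tower}

Entries allow us to run programs, and programs allow us to print entries for longer strings. They also allow us to print transcripts of other programs, one for every assignment. This is possible because the checkers of a program have lower stage than its largest counters. We now arrange these steps into an induction.

\subsection{The programs}

Cyclic increments and zero tests suffice for ordinary bounded arithmetic, given auxiliary counters of the same stage and length. To decrement $z$, for example, set an auxiliary counter to $1$ and increment both until the auxiliary counter returns to $0$. We can then copy, compare and halve in the usual way \cite{minsky67}. So we can loop over all values of a counter, and extract the digit of one counter at a position held in another. This is all that the following programs and their print statements require.

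Let $B_h$ be a given program with full counters of stage $h$, initially zero, and with no emits or probes. We define programs $A_t$ for $2\le t\le h$ and $B_t$ for $1\le t<h$, by downward recursion. Both have counters of stages at most $t$, and both always accept.

The program $A_t$ has one initial state for each $k$ with $1\le k<m_{t-1}$. In its {\bf $k$-th initial state}, the counters of stage $t$ hold the zero string of length $k$. All other counters are full, one counter of stage $t-1$ holds $k$, and the rest hold zero. The program prints every entry of $T_{t,k+1}$. To do so, it loops over the strings $v$ of length $k$, the bits $b$, the numbers $j$ of stage $t-1$, and the choices of $w$ and $e$. It computes the answer $r$ for the string $vb$, and prints the corresponding form with $vb$ and $j$ in its slots. The bit $b$ is kept in the flow chart, so no counter needs to hold $vb$.

The program $B_t$ starts with all its counters full and zero. It prints:
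\begin{enumerate}
\item every entry of $S_{t+1}$ and $E_{t+1}$;
\item every entry of $T_{t+1,1}$;
\item for each $1\le k<m_t$ and each assignment $y$ for $A_{t+1}$, a transcript of $A_{t+1}$ that starts from its $k$-th initial state and $y$;
\item for each assignment $y$ for $B_{t+1}$, a transcript of $B_{t+1}$ that starts from its initial contents and $y$.
\end{enumerate}
The last two use Proposition~\ref{isform}. The values of $k$ and of the checkers are numbers of stage at most $t$, so $B_t$ can enumerate them, with one counter for each. The only slots of stage $t+1$ hold zero strings or strings of length one, and they are probed with counters of stage $t$.

Finally, let $L$ consist of the entries of $S_1$, $E_1$ and $T_{1,1}$ in a fixed order, followed by a transcript of $B_1$ that starts from its initial contents. There is only one assignment for $B_1$, and codes of stage at most $1$ have bounded length. So the automaton can check these slots literally, and $L$ is legible.

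\begin{proposition}\label{sound}
If there is a consistent family of words of $L$, then $B_h$ accepts.
\end{proposition}
\begin{proof}
We prove by induction on $t$ that the family has $S_s$, $E_s$ and all the $T_{s,k}$ for $s\le t$, and that every $w_X$ contains a transcript of $B_t$ starting from its initial contents and $y$, for every $y$. For $t=1$ this is the definition of $L$.

Suppose that it holds for $t<h$. Then the hypotheses of Lemma~\ref{check} hold for $B_t$. The slots in item 1 have stage $t$, so Lemma~\ref{print} shows that the family has $S_{t+1}$ and $E_{t+1}$. With these in hand, Lemma~\ref{print} applies to items 2--4. We obtain $T_{t+1,1}$ and all the listed transcripts of $A_{t+1}$ and $B_{t+1}$.

Now suppose that the family has $T_{t+1,k}$, with $k<m_t$. Then the hypotheses of Lemma~\ref{check} hold for $A_{t+1}$ in its $k$-th initial state, and Lemma~\ref{print} gives $T_{t+1,k+1}$. By induction on $k$, the family has all the $T_{t+1,k}$. This completes the step.

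At $t=h$, Lemma~\ref{check} shows that $B_h$ accepts.
\end{proof}

\subsection{The honest word}

\begin{proposition}\label{complete}
If $B_h$ accepts, then $L$ contains an honest word.
\end{proposition}
\begin{proof}
All the programs now accept. By downward recursion on $t$, we define a {\em faithful} transcript for each initial state of $A_t$ or $B_t$ and each assignment. It follows the run, with the intended displays and answers. An emit contains the entry or faithful transcript that its print statement specifies. A probe contains the prefix of that word ending with cell $j$ of the slot concerned. Conditions (c) and (d) hold by construction.

Take the word of $L$ built from the faithful transcript of $B_1$. We check, for each kind of tag, that the key determines the letter.
\begin{itemize}
\item For $\alpha_t^p$, $\eta_t$ and $\tau_t$, every display is a code and every answer is correct. The letter is obtained from the codes in the key by the rule defining the entries.
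\item For $\varepsilon$, the key contains the label $\pi$ and the contents of its arguments. These determine the emitted word, and every probe contains a prefix of that word.
\item For the tag $(\mu_n,R)$ of a block, the key also contains the instruction and, in a probe, the content of $j_{t-1}$. These determine the whole block.
\item For the tag of a unit $U_d$, the key shows which unit of which chain is being written. It contains the display of the same counter or checker $d+1$ rounds earlier. It also contains the letter $\iota_{I,n}$, which says whether to increment, and the preceding unit of the chain if there is one. These determine the display and its answers.\qedhere
\end{itemize}
\end{proof}

\subsection{The lower bound}

The class TOWER consists of the problems decidable in time $m_{e(n)}$ for some elementary function $e$. Hardness is understood with respect to many-one reductions computable in elementary time \cite{schmitz16}. The class is closed under complement and, by the time hierarchy theorem, contains problems that are not elementary.

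\begin{theorem}
Entailment of subtyping constraints over $\bot,\top,\times,\to$ is TOWER-hard, whether the variables range over finite, regular or arbitrary types. In particular it cannot be decided in elementary time or space, and it is not in PSPACE.
\end{theorem}
\begin{proof}
Take a problem decided by a Turing machine in time $m_{e(n)}$, where we may assume $e(n)\ge n$, and take an input of length $n$. Represent the two halves of the tape by numbers. For a constant $c$ depending only on the machine and for $h=e(n)+c$, this gives a program $B_h$ of size polynomial in $n$, whose counters stay below $m_h$, and which accepts exactly when the machine rejects the input.

Construct $L$ from $B_h$. By Propositions~\ref{sound} and~\ref{complete}, there is a consistent family of words of $L$ exactly when $B_h$ accepts. By Proposition~\ref{tables}, we obtain $C,x,y$ such that $C\models x\le y$ exactly when the machine accepts the input.

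It remains to bound the cost. The flow chart of $A_t$ has size polynomial in $h$. That of $B_t$ has size polynomial in $P$ and the sizes of the flow charts of $A_{t+1}$ and $B_{t+1}$, since it needs a bounded amount of program for each checker and each slot. All the flow charts therefore have size at most doubly exponential in a polynomial in $h$. In Proposition~\ref{isform}, the automaton and transducer for a program are larger than those of its forms, taken together, by a factor at most exponential in a polynomial in $P$ and the size of the flow charts. These factors are {\em multiplied} over the $h$ levels, so the description of $L$ is at most triply exponential in a polynomial in $h$. It can be written down within a bound of the same kind, and Proposition~\ref{tables} adds a fixed number of exponentials. The reduction is thus elementary in $h$, and hence in $n$.
\end{proof}

\begin{thebibliography}{99}
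\bibitem{ac93} R.~M. Amadio and L.~Cardelli. Subtyping recursive types. {\em ACM TOPLAS} 15(4), 1993.
\bibitem{hr98} F.~Henglein and J.~Rehof. Constraint automata and the complexity of recursive subtype entailment. In {\em ICALP}, 1998.
\bibitem{kazana26} T.~Kazana. Universality of unrestricted cap set expressions. arXiv:2612.07102, 2026.
\bibitem{mz13} P.-A. Melli\`es and N.~Zeilberger. Type refinement and monoidal closed bifibrations. arXiv preprint, October 2013.
\bibitem{minsky67} M.~Minsky. {\em Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{np99} J.~Niehren and T.~Priesnitz. Entailment of non-structural subtype constraints. In {\em ASIAN}, LNCS 1742, 1999.
\bibitem{np03} J.~Niehren and T.~Priesnitz. Non-structural subtype entailment in automata theory. {\em Information and Computation} 186(2), 2003.
\bibitem{po95} J.~Palsberg and P.~O'Keefe. A type system equivalent to flow analysis. {\em ACM TOPLAS} 17(4), 1995.
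\bibitem{pottier96} F.~Pottier. Simplifying subtyping constraints. In {\em ICFP}, 1996.
\bibitem{tlca} J.~Rehof. Is the subtype entailment problem decidable? {\em TLCA List of Open Problems}, Problem 16.
\bibitem{schmitz16} S.~Schmitz. Complexity hierarchies beyond Elementary. {\em ACM Transactions on Computation Theory} 8(1), 2016.
\bibitem{stockmeyer74} L.~J. Stockmeyer. {\em The Complexity of Decision Problems in Automata Theory and Logic}. PhD thesis, MIT, 1974.
\bibitem{su02} Z.~Su, A.~Aiken, J.~Niehren, T.~Priesnitz and R.~Treinen. The first-order theory of subtyping constraints. In {\em POPL}, 2002.
\bibitem{ts96} V.~Trifonov and S.~Smith. Subtyping constrained types. In {\em SAS}, 1996.
\end{thebibliography}

\end{document}
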